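\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\val}{val}
\def\R{\mathbb{R}}
\def\st{\mathrm{st}}
\def\Dgn{\Delta_{g,n}}
\def\Dw{\Delta^{\mathrm{w}}_{g,n}}
\def\Dlw{\Delta^{\mathrm{lw}}_{g,n}}
\def\Drep{\Delta^{\mathrm{rep}}_{g,n}}
\def\Dbr{\Delta^{\mathrm{br}}_{g,n}}

\begin{document}

\title[Contractible loci of tropical curves]{Contractible loci in moduli spaces of tropical curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

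\begin{abstract}
Chan, Galatius, and Payne proved that four subcomplexes of the tropical moduli space $\Dgn$, defined by the presence of weights, loops, repeated markings, or bridges, are contractible when nonempty. We give a short, self-contained proof that treats all four at once. It uses one operation on graphs, which commutes with contracting bridges, and one induction, on the number of edges that are not bridges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CGP22}, Chan, Galatius, and Payne studied the space $\Dgn$ of stable tropical curves of genus $g$ with $n$ marked points and volume $1$. Its reduced rational homology is the top weight cohomology of $\mathcal{M}_{g,n}$. They determined the homotopy type of $\Delta_{1,n}$ and identified the homology of $\Dgn$ with marked graph homology, deducing both results from the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{CGP22}}]\label{thm:main}
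Let $g>0$ and $2g-2+n>0$. The following subcomplexes of $\Dgn$ are contractible whenever they are nonempty:
\begin{enumerate}
\item the locus $\Dw$ of curves with a vertex of positive weight;
\item the locus $\Dlw$ of curves with a loop or a vertex of positive weight;
\item the locus $\Drep$ of curves with two or more markings at one vertex;
\item the closure $\Dbr$ of the locus of curves with a bridge.
\end{enumerate}
\end{theorem}

\noindent The proof in \cite[\S4]{CGP22} develops a theory of collapses for symmetric $\Delta$-complexes. It sorts bridges into types, according to the genus and the number of markings on each side, and handles the types one at a time in a carefully chosen order. For each type it establishes a saturation property and the existence of canonical maximal expansions, through a case analysis of labeled block graphs.

In this article we give a proof that needs none of these steps. It has two parts.
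\begin{enumerate}
\item To a graph $G$ we associate its \emph{sprouting} $G^+$. At each vertex, every unit of weight and every piece of $G$ that is attached along a cycle is pushed out on a new bridge, called a \emph{stem}. We allow $G^+$ to be unstable. In return, $(G/e)^+=G^+/e$ for every bridge $e$, whatever its type.
\item We shorten all non-bridges at the same rate, while growing the stems, until a non-bridge disappears. Because of the identity above, this retracts the curves with at most $k$ non-bridges onto those with at most $k-1$. When only trees remain, we shrink each tree and keep its stems.
\end{enumerate}
The formulas are the same for all four loci, so we also get the following.

\begin{corollary}\label{cor:simultaneous}
Let $g>0$ and $2g-2+n>0$, with $(g,n)\neq(1,1)$. There is an $S_n$-equivariant contraction of $\Dbr$ to a point that preserves each of $\Dw$, $\Dlw$, and $\Drep$. Hence every nonempty subcomplex formed from these by unions and intersections is contractible.
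\end{corollary}

\noindent The contractibility of $\Dw\cup\Drep$ is \cite[Lemma~4.25]{CGP22}.

\medskip

{\bf Earlier work.} The bridge locus in genus $2$ was treated by Chan \cite{Chan15}, and the repeated marking locus first appeared in general genus in \cite{CGP16}. Our basic move, which subtracts the least length from a set of edges and lengthens certain bridges in exchange, is taken from \cite[Definition~4.15]{CGP22}. On loops and weights, sprouting is an unstable form of the expansion used in that paper for $\Dw$ and $\Dlw$.

Conant, Gerlits, and Vogtmann \cite[\S2]{CGV05} showed that graphs with cut vertices span an acyclic subcomplex of the commutative graph complex, in characteristic zero. They group graphs by the result of contracting all bridges, and they observe that splitting one component off a cut vertex is compatible with every other expansion of that vertex into a bridge. Our filtration and Lemma~\ref{lem:commute} are forms of these two ideas. Br\"uck \cite[\S3]{Bruck26} recently gave a homotopical version of their argument, showing by poset methods that adding graphs with cut vertices does not change the homotopy type of the simplicial boundary of Outer space. For extensions of Theorem~\ref{thm:main}, which rely on the theorem or on its original proof, see \cite[\S6]{AllcockCoreyPayne} and \cite[\S3]{KLSY}.

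What we add is to make all of these expansions at once, without regard to type or stability. No choices are involved, so automorphisms need no attention, and the homotopies glue by a direct check. None of the results just cited is used below.

\section{Marked graphs and stabilization}\label{sec:graphs}

In this section we fix notation and recall how an unstable metric graph determines a point of $\Dgn$. The material is standard; see, e.g., \cite{Caporaso13}. Throughout, $g>0$ and $2g-2+n>0$.

\subsection{Graphs and the space $\Dgn$}\label{sec:space}

A \emph{graph} $G$ is a finite connected graph, possibly with loops and parallel edges, together with weights $w\colon V(G)\to\mathbb{Z}_{\ge0}$ and a marking $\{1,\dots,n\}\to V(G)$, whose \emph{genus} $b_1(G)+\sum_v w(v)$ is $g$. Let $\val(v)$ be the number of half-edges and markings at $v$, and put $\chi(v)=2w(v)-2+\val(v)$. Then $\sum_v\chi(v)=2g-2+n>0$. The graph is \emph{stable} if $\chi(v)>0$ for all $v$. The \emph{contraction} $G/e$ merges the ends of $e$ and adds their weights; if $e$ is a loop, it deletes $e$ and raises the weight of its vertex by $1$.

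For a stable graph $G$, let $\sigma(G)$ be the simplex of functions $\ell\colon E(G)\to\R_{\ge0}$ with sum $1$. The space $\Dgn$ is glued from these simplices, finitely many up to isomorphism, by identifying isomorphic pairs $(G,\ell)$ and setting
\begin{equation}\label{eq:glue}
(G,\ell)\sim(G/e,\ell)\qquad\text{whenever }\ell(e)=0.
\end{equation}
Here and below we keep the name $\ell$ for a restriction of $\ell$. Each point has a representative with all lengths positive, unique up to isomorphism, which we call a \emph{curve}.

A \emph{subcomplex} $X$ is a union of images of simplices $\sigma(G)$. We write $G\in X$ if $G$ is stable, has an edge, and $\sigma(G)$ maps into $X$. The first three loci in Theorem~\ref{thm:main} are subcomplexes, because their defining conditions persist under contraction. The fourth is the subcomplex of all contractions of stable graphs with a bridge.

The space $X\times[0,1]$ is a quotient of the disjoint union of the $\sigma(G)\times[0,1]$ with $G\in X$. So to define a homotopy on $X$, it suffices to give continuous homotopies on these simplices that respect isomorphisms and \eqref{eq:glue}.

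\subsection{Bridges and stabilization}

A \emph{bridge} is an edge whose deletion leaves two components, its \emph{sides}. The other edges, the \emph{non-bridges}, are those that lie on a \emph{cycle}, i.e., an embedded circle. We use the following evident fact repeatedly.

\begin{observation}\label{obs}
Let $e\neq f$ be edges of $G$. Then $f$ is a bridge of $G$ if and only if it is a bridge of $G/e$. In that case, contracting $e$ changes neither the genus nor the markings of either side of $f$.
\end{observation}

An edge is \emph{inessential} if it is a bridge with a side of genus $0$ that carries at most one marking. All other edges are \emph{essential}. The sum of $\chi$ over a side of genus $h$ with $a$ markings is $2h-1+a$, so every edge of a stable graph is essential.

Given any graph $G$, contract all of its inessential edges. The remaining edges are essential, by Observation~\ref{obs}. Suppose the result has a vertex $v$ with $\chi(v)\le0$. It is not the only vertex, so it meets a non-loop edge, and hence $w(v)=0$ and $\val(v)\le2$. If it met only one half-edge, that edge would be inessential. So $v$ is unmarked and meets exactly two half-edges. Erasing all such vertices gives a stable graph $G^{\st}$, the \emph{stabilization} of $G$. Its edges are concatenations of essential edges of $G$, and it has a bridge if $G$ has an essential bridge.

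Now let $\ell\colon E(G)\to\R_{\ge0}$ be positive on some essential edge. Give each edge of $G^{\st}$ the sum of the lengths of the essential edges that form it, and rescale to total length $1$. We write $[G,\ell]\in\Dgn$ for the image of this point of $\sigma(G^{\st})$. It depends continuously on $\ell$.

\begin{lemma}\label{lem:zero}
If $\ell(e)=0$ then $[G,\ell]=[G/e,\ell]$. Moreover, the curve $[G,\ell]$ has at most as many non-bridges as $G$ has non-bridges of positive length.
\end{lemma}

\begin{proof}
A curve is determined by its metric space, weights, and markings, since its vertices are the points that are marked, have positive weight, or have valence other than $2$. For $[G,\ell]$, these data are obtained from $G$ by contracting every edge that is inessential or has length zero, and rescaling. Both claims now follow from Observation~\ref{obs}.
\end{proof}

\section{A criterion for contractibility}\label{sec:criterion}

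We now define sprouting, show that a nonempty subcomplex of $\Dbr$ is contractible if it is closed under this operation, and deduce Theorem~\ref{thm:main}.

\subsection{Sprouting}

Let $v$ be a vertex of a graph $G$. Group the half-edges at $v$ by the component of the topological space $G\smallsetminus\{v\}$ that they enter. Two distinct half-edges at $v$ lie in the same group exactly when some cycle contains both. Thus the groups of size one are the halves of bridges. We call the other groups the \emph{bunches} at $v$. For instance, the two halves of a loop form a bunch.

\begin{definition}
The \emph{sprouting} $G^+$ is obtained from $G$ by doing the following at every vertex $v$.
\begin{enumerate}
\item Move each bunch at $v$ to its own new vertex of weight $0$.
\item Add $w(v)$ new vertices of weight $1$, and reset the weight of $v$ to $0$.
\item Join each of these new vertices to $v$ by a new edge, called a \emph{stem} at $v$.
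\end{enumerate}
The markings and the bridges at $v$ stay at $v$.
\end{definition}

Contracting all stems recovers $G$. If we contract all but one stem at $v$, that stem is a bridge. Its \emph{outer side}, the one not containing $v$, is either a vertex of weight $1$ or the closure of the component of $G\smallsetminus\{v\}$ entered by a bunch, which contains a cycle. So, by Observation~\ref{obs}, every stem of $G^+$ is a bridge whose outer side has positive genus, and $G^+$ has the same non-bridges as $G$.

\begin{figure}[h]
\begin{tikzpicture}[v/.style={fill,circle,inner sep=1.6pt},
  wt/.style={draw,circle,inner sep=1.2pt,font=\scriptsize}]
\begin{scope}
\draw[thick] (-.35,0) circle (.35);
\node[wt,fill=white] (a) at (0,0) {$1$};
\node[v,label=below:{$\scriptstyle v$}] (b) at (1,0) {};
\node[v] (c) at (2,0) {};
\draw[thick] (a)--node[above]{$\scriptstyle e$}(b);
\draw[thick] (b) to[bend left=50] (c);
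\draw[thick] (b) to[bend right=50] (c);
\draw (c)--(2.3,.3);
\node at (.8,-1) {$G$};
\end{scope}
\begin{scope}[shift={(6,0)}]
\draw[thick] (-1.15,.45) circle (.35);
\node[v] (l) at (-.8,.45) {};
\node[wt] (w) at (-.8,-.45) {$1$};
\node[v] (a) at (0,0) {};
\node[v,label=below:{$\scriptstyle v$}] (b) at (1,0) {};
\node[v] (b1) at (1.8,0) {};
\node[v] (c1) at (2.8,0) {};
\node[v] (c) at (3.6,0) {};
\draw[thick] (a)--node[above]{$\scriptstyle e$}(b);
\draw[thick] (b1) to[bend left=50] (c1);
\draw[thick] (b1) to[bend right=50] (c1);
\draw[ultra thick,blue!60] (a)--(l) (a)--(w) (b)--(b1) (c1)--(c);
\draw (c)--(3.9,.3);
\node at (1.2,-1) {$G^+$};
\end{scope}
\end{tikzpicture}
\caption{A graph with $(g,n)=(3,1)$ and its sprouting. Stems are blue, and circled vertices have weight $1$.}
\label{fig:sprout}
\end{figure}

\begin{example}
In Figure~\ref{fig:sprout}, the rightmost stem is inessential and the other three are essential. Stabilizing $G^+$ contracts the rightmost stem and erases $v$.
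\end{example}

\begin{proposition}\label{prop:criterion}
Let $X\subset\Dbr$ be a nonempty subcomplex such that $(G^+)^{\st}\in X$ for every $G\in X$. Then $X$ is contractible.
\end{proposition}

The proof uses two lemmas. The first makes the homotopies glue, and the second keeps the total length positive.

\begin{lemma}\label{lem:commute}
If $e$ is a bridge of $G$, then $(G/e)^+=G^+/e$, with stems corresponding to stems.
\end{lemma}

\begin{proof}
The graphs $G$ and $G/e$ have the same cycles, and no cycle of $G$ passes through both ends of $e$. So they have the same bunches, with those at the two ends of $e$ now lying at the merged vertex. The weight of that vertex is the sum of the weights of the two ends.
\end{proof}

\begin{lemma}\label{lem:essential}
If $G\in\Dbr$, then $G^+$ has an essential stem.
\end{lemma}

\begin{proof}
Since $G$ is a contraction of a stable graph with a bridge, either $G$ has a bridge, or $G=H/e$ for a bridge $e$ of a stable graph $H$. By Lemma~\ref{lem:commute} and Observation~\ref{obs}, an essential stem of $H^+$ gives one of $(H/e)^+$. So we may assume that $G$ has a bridge $e$.

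Since $g>0$, one side $A$ of $e$ has positive genus. The other side $B$ has positive genus or at least two markings, since $G$ is stable. Among the vertices of $A$ that have positive weight or lie on a cycle, let $v$ be one nearest to $e$. Then $G^+$ has a stem at $v$, whose outer side has positive genus. A shortest path from $v$ to $B$ consists of bridges, so it does not leave $v$ through a bunch. Hence, once the other stems are contracted, $B$ lies on the same side of this stem as $v$. The stem is therefore essential.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $G\in X$, and let $\lambda\colon E(G)\to\R_{\ge0}$ and $s\ge0$ be not both zero. Give the edges of $G^+$ that come from $G$ the lengths $\lambda$, and give every stem length $s$. The edges that come from $G$ are essential, and so is some stem, by Lemma~\ref{lem:essential}. We thus get a point $[G^+;\lambda,s]$ that depends continuously on $(\lambda,s)$, and it lies in $X$ by hypothesis. Lemmas~\ref{lem:zero} and~\ref{lem:commute} give
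\begin{align}
[G^+;\lambda,0]&=[G,\lambda],\label{eq:start}\\
[G^+;\lambda,s]&=[(G/e)^+;\lambda,s]\quad\text{if $e$ is a bridge and $\lambda(e)=0$.}\label{eq:bridge}
\end{align}

Let $X_k\subset X$ be the locus of curves with at most $k$ non-bridges. It is a subcomplex by Observation~\ref{obs}, and $X_k=X$ for large $k$. So the following two steps prove the proposition.

\medskip

{\bf For $k\ge1$, the subcomplex $X_k$ deformation retracts onto $X_{k-1}$.} Let $G\in X_k$ and $\ell\in\sigma(G)$. Let $N$ be the set of non-bridges of $G$, with indicator function $\mathbf{1}_N$. For $t\in[0,1]$, set
\begin{equation}\label{eq:flow}
h_t(G,\ell)=[G^+;\ \ell-t\mu\mathbf{1}_N,\ t\mu],
\qquad
\mu=\begin{cases}\min_{f\in N}\ell(f)&\text{if }|N|=k,\\ 0&\text{if }|N|<k.\end{cases}
\end{equation}
This is continuous on $\sigma(G)\times[0,1]$ and respects isomorphisms. To check \eqref{eq:glue}, suppose $\ell(e)=0$.
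\begin{itemize}
\item If $e$ is a bridge, then $(G,\ell)$ and $(G/e,\ell)$ have the same $N$ and $\mu$. So $h_t$ takes the same value on them, by \eqref{eq:bridge}.
\item If $e$ is a non-bridge, then $\mu=0$ for both pairs. So $h_t$ sends both to $[G,\ell]$, by \eqref{eq:start}.
\end{itemize}
Hence $h_t$ is a homotopy on $X_k$. By \eqref{eq:start}, it starts at the identity and fixes $X_{k-1}$. By the second part of Lemma~\ref{lem:zero}, it stays in $X_k$ and ends in $X_{k-1}$.

\medskip

{\bf The subcomplex $X_0$ is contractible.} For $G\in X_0$ and $\ell\in\sigma(G)$, set
\begin{equation}\label{eq:trees}
h_t(G,\ell)=[G^+;\ (1-t)\ell,\ t].
\end{equation}
Every edge of $G$ is a bridge, so \eqref{eq:bridge} shows that this respects \eqref{eq:glue}. It is therefore a homotopy of $X_0$ in itself, starting at the identity. Since $G$ is a tree, it has no bunches and has total weight $g$. At $t=1$ the tree is contracted to one vertex of weight $0$, which carries all the markings and is joined to $g$ vertices of weight $1$ by stems of equal length. This does not depend on $(G,\ell)$, so $h_1$ is constant.
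\end{proof}

\subsection{The four subcomplexes of $\Dgn$}

It remains to check that the loci in Theorem~\ref{thm:main} satisfy the hypotheses of Proposition~\ref{prop:criterion}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\Delta_{1,1}$ is a point, so assume $(g,n)\ne(1,1)$.

First we show that the first three loci lie in $\Dbr$. Suppose a vertex $v$ of a stable graph $G$ carries a unit of weight, a loop, or a pair of markings. Move that unit, loop, or pair to a new vertex, joined to $v$ by a new edge $e$, and call the result $H$. The genus and number of markings on the two sides of $e$ are $(1,0)$ and $(g-1,n)$, or else $(0,2)$ and $(g,n-2)$. In either case $e$ is an essential bridge, so $H^{\st}\in\Dbr$. For $\ell\in\sigma(G)$, extended by $\ell(e)=0$, Lemma~\ref{lem:zero} gives $[G,\ell]=[H,\ell]\in\Dbr$.

Next, if $G$ has a positive weight, a loop, or two markings at one vertex, then so does $G^+$. The conditions defining $\Dw$, $\Dlw$, and $\Drep$ persist when edges are contracted and when unmarked vertices of weight $0$ and valence $2$ are erased. So each of these loci contains $(G^+)^{\st}$ whenever it contains $G$. The same holds for $\Dbr$, because $(G^+)^{\st}$ has a bridge by Lemma~\ref{lem:essential}. Now apply Proposition~\ref{prop:criterion}.
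\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simultaneous}]
Contract $\Dbr$ by running \eqref{eq:flow} for decreasing $k$, followed by \eqref{eq:trees}. These formulas commute with relabeling the markings, and they do not depend on $X$. So the contraction is $S_n$-equivariant and preserves every subcomplex that satisfies the hypotheses of Proposition~\ref{prop:criterion}.
\end{proof}

\begin{remark}
The same check applies, for $(g,n)\neq(1,1)$, to the locus of curves of total weight at least $j$, where $1\le j\le g$. It also applies to the locus on which a prescribed set of two or more markings lies at one vertex. These loci are therefore contractible as well.
\end{remark}

\begin{thebibliography}{KLSY20}

\bibitem[ACP19]{AllcockCoreyPayne}
D.~Allcock, D.~Corey, and S.~Payne, \emph{Tropical moduli spaces as symmetric $\Delta$-complexes}, arXiv:1908.08171.

\bibitem[Br\"u26]{Bruck26}
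B.~Br\"uck, \emph{Bond thickenings of the simplicial boundary of Outer space}, arXiv:2608.04456.

\bibitem[Cap11]{Caporaso13}
L.~Caporaso, \emph{Algebraic and tropical curves: comparing their moduli spaces}, arXiv:1101.4821.

\bibitem[Cha15]{Chan15}
M.~Chan, \emph{Topology of the tropical moduli spaces $M_{2,n}$}, arXiv:1507.03878.

\bibitem[CGP16]{CGP16}
M.~Chan, S.~Galatius, and S.~Payne, \emph{The tropicalization of the moduli space of curves II: Topology and applications}, arXiv:1604.03176.

\bibitem[CGP22]{CGP22}
M.~Chan, S.~Galatius, and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, Facets of Algebraic Geometry, Vol.~I, Cambridge Univ. Press, 2022; arXiv:1903.07187.

\bibitem[CGV05]{CGV05}
J.~Conant, F.~Gerlits, and K.~Vogtmann, \emph{Cut vertices in commutative graphs}, Q.~J. Math. \textbf{56} (2005), 321--336; arXiv:math/0307364.

\bibitem[KLSY20]{KLSY}
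S.~Kannan, S.~Li, S.~Serpente, and C.~H. Yun, \emph{Topology of tropical moduli spaces of weighted stable curves in higher genus}, arXiv:2010.11767.

\end{thebibliography}

\end{document}
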